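\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=165mm,textheight=235mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{{\bf Notation and conventions}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\uS}{\mathrm{S}}
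\newcommand{\uH}{\mathrm{H}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Wcal}{\mathscr{W}}
\newcommand{\CW}{\mathscr{CW}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Pcal}{\mathscr{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IHom}{\operatorname{\underline{Hom}}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\Loc}{\mathbf{Loc}_{\infty}}
\newcommand{\LOC}{\mathbf{LOC}_{\infty}}
\newcommand{\InfLoc}{\mathbf{InfLoc}_{\infty}}
\newcommand{\INFLOC}{\mathbf{INFLOC}_{\infty}}

\begin{document}

\title{Chern-Weil theory for $\infty$-local systems\\ and arbitrary Lie groups}
\author{Claude}
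\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias Abad, Pineda Montoya and Quintero V\'elez described the $\infty$-local systems on the classifying space of a compact connected Lie group $G$ in terms of basic $L_\infty$ spaces. We obtain such a description for every Lie group, and for local systems of any rank, by allowing the underlying representations to be infinite dimensional and inverting quasi-isomorphisms. It is compatible with the Chern-Weil functor of every connection. For groups with finitely many components we determine when these two changes are needed: finite dimensional representations suffice if and only if $G$ is amenable, and they suffice with nothing inverted if and only if $G$ is compact. We also compute the localized finite dimensional category when $G$ is not amenable.
\end{abstract}

\tableofcontents

\section{Introduction}

For a compact connected Lie group $G$ with Lie algebra $\g$, Chern-Weil theory identifies the invariant polynomials on $\g$ with the cohomology of $BG$. Arias Abad, Pineda Montoya and Quintero V\'elez \cite{APQ} lifted this statement to DG categories. They showed that the $\infty$-local systems on $BG$ are described by basic $\g$-$L_\infty$ spaces, and that pullback along a classifying map is computed by a Chern-Weil functor $\CW_\theta$ attached to a connection $\theta$. Our goal is to find out what becomes of this theorem for an arbitrary Lie group.

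It cannot survive unchanged. The endomorphisms of the trivial object are the invariant polynomials, and already for $G=\RR$ these are not the cohomology of $BG$. When $G$ has finitely many components one could replace it by a maximal compact subgroup, but a connection need not reduce to that subgroup. We keep the group and enlarge the class of representations.

A \emph{basic $G$-$L_\infty$ space} is a graded smooth representation $V$ of $G$, together with an invariant element $\beta=\sum_{q\ge0}\beta_q$ of total degree one, $\beta_q\in\uS^q\g^*\otimes\End(V)$, such that $\beta(x)^2$ is minus the action of $x$, for $x\in\g$. In particular $(V,\beta_0)$ is a complex. These objects form a DG category $\INFLOC(G)$. The finite dimensional ones form the category $\InfLoc(G)$, which is the one considered in \cite{APQ}; see Remark~\ref{rem:g} for the role of the action of $G$. Similarly, $\LOC(BG)$ denotes the DG category of all $\infty$-local systems on $BG$, possibly unbounded and of infinite rank, and $\Loc(BG)$ consists of those whose fibre has finite dimensional cohomology.

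We say that a DG functor on $\INFLOC(G)$ or $\InfLoc(G)$ is a \emph{localization} if it identifies the homotopy category of its target with the Verdier quotient of the homotopy category of its source by the acyclic objects. An object is \emph{cofibrant} if its complex of morphisms to every acyclic object of $\INFLOC(G)$ is acyclic. The first theorem has no hypothesis on the group.

\begin{theoremA}
Let $G$ be any Lie group. There is a DG functor
$$\Wcal\colon\INFLOC(G)\longrightarrow\LOC(BG)$$
which is a localization, and which restricts to a quasi-equivalence on the cofibrant objects. Under it, the objects with finite dimensional cohomology correspond to $\Loc(BG)$. Moreover, if $P\to X$ is a principal $G$-bundle with connection $\theta$ and classifying map $f$, then $\CW_\theta$ and $f^*\circ\Wcal$ are naturally quasi-isomorphic.
\end{theoremA}

The second theorem gives the exact range in which the finite dimensional theory is valid. Recall that a Lie group with finitely many components is amenable if and only if the quotient of $\g$ by its radical is of compact type \cite{Pa}. Examples are the solvable groups and the groups of Euclidean motions.

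\begin{theoremB}
Let $G$ be a Lie group with finitely many components. The functor $\Wcal\colon\InfLoc(G)\to\Loc(BG)$ is
\begin{enumerate}
\item[(a)] a quasi-equivalence if and only if $G$ is compact;
\item[(b)] a localization if and only if $G$ is amenable.
\end{enumerate}
\end{theoremB}

The ``if'' part of (a), for connected $G$, is the equivalence of \cite{APQ}. Theorem~B is deduced from a description of the localized category which also covers the non-amenable groups.

\begin{theoremC}
Let $G$ be a Lie group with finitely many components and $K$ a maximal compact subgroup. Let $\Sigma$ be the connected subgroup corresponding to a $K$-stable Levi subalgebra of $\g$. Then $H=\Sigma K$ is a closed subgroup, and the restriction functor $\InfLoc(G)\to\InfLoc(H)$ is a localization.
\end{theoremC}

For instance, the finite dimensional theory of $\mathrm{SL}_n(\RR)$ describes local systems on $B\mathrm{SU}(n)$, whereas $B\mathrm{SL}_n(\RR)\simeq B\mathrm{SO}(n)$. Theorem~B is false without the hypothesis on components (Remark~\ref{rem:higman}), and we do not classify the groups with infinitely many components for which finite dimensional objects suffice.

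Let us place these results among earlier ones. We model local systems on $BG$ by modules over the algebra $\C_\bullet(G)$ of singular chains, and local systems on a manifold by complexes of sheaves. These models are equivalent to the simplicial ones used in \cite{APQ}, by \cite{Hol,BS,CHL}, and they let us avoid iterated integrals. The integration of the Cartan relations to an action of $\C_\bullet(G)$ is due to Arias Abad \cite{A}, for simply connected $G$. Arias Abad and Quintero V\'elez \cite{AQ} extended it to the DG categories when $G$ is also compact. For general $G$ they give a comparison with a category built from forms on all the powers $G^n$, rather than from the Weil algebra.

At the level of cohomology, the corrections required by a non-compact group go back to Bott \cite{Bo} and Getzler \cite{Ge}. Huebschmann \cite{Hu} expressed equivariant cohomology as a relative Ext of representations with contraction operators, and Theorem~A may be viewed as a categorical counterpart of these results. Descriptions in terms of modules over a cohomology ring, which do not involve connections, are known for connected groups \cite{BL} and for compact groups \cite{GrS}. Finally, the use of representative forms in Section~\ref{sec:4} is an idea of Hochschild and Mostow \cite{HM}. Proposition~\ref{prop:poincare} is a variant of their results on linear groups, and we prove it in full because our groups need not be linear.

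\begin{conventions}
The ground field is $\RR$. Complexes are cohomologically graded and may be unbounded, and signs follow the Koszul rule. Manifolds and Lie groups are finite dimensional and second countable, and $G_0$ is the identity component of $G$. We fix a basis $e_a$ of $\g$ with structure constants $f^a_{bc}$, and sum over repeated indices. An \emph{LC space} is a complete Hausdorff locally convex space. Maps between graded LC spaces are continuous in each degree. The words \emph{acyclic} and \emph{quasi-isomorphism} always refer to the underlying complexes of abstract vector spaces. The homotopy category of a DG category is denoted by $\Ho$.
\end{conventions}

\section{Preliminaries}

This section collects what we need about smooth representations, currents and local systems. The following elementary fact is used several times.

\begin{lemma}\label{lem:filt}
Let $E=\prod_{m\ge0}E_m$ be a degreewise product of graded vector spaces, with a differential that preserves each $\prod_{m\ge k}E_m$. If every $E_m$ is acyclic for the induced differential, then $E$ is acyclic.
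\end{lemma}

\begin{proof}
A cocycle in $\prod_{m\ge k}E_m$ differs from the coboundary of an element of $E_k$ by a cocycle in $\prod_{m>k}E_m$. Iterate, and add up the resulting elements.
\end{proof}

\subsection{Smooth representations and $G$-DG spaces}

A \emph{smooth representation} of $G$ is a linear action on an LC space $V$ such that $v\mapsto(g\mapsto gv)$ is a continuous map $V\to C^\infty(G,V)$. We write $L_x$ for the action of $x\in\g$, and $L_a=L_{e_a}$. Smooth representations are closed under products, locally convex direct sums, and tensor products with finite dimensional representations.

A \emph{$G$-DG space} is a complex $(M,d)$ of smooth representations with operators $i_x$ of degree $-1$, linear in $x\in\g$, such that
$$g\,i_x\,g^{-1}=i_{\Ad_gx},\qquad[i_x,i_y]=0,\qquad[d,i_x]=L_x.$$
An element is \emph{basic} if it is $G$-invariant and killed by all the $i_x$. A homogeneous map between $G$-DG spaces is \emph{strict} if it commutes with $G$ and, in the graded sense, with the $i_x$. It need not commute with $d$, and the strict maps form a complex $\Str(M,M')$.

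The Weil algebra $\W\g=\Lambda\g^*\otimes\uS\g^*$ has generators $t^a$ of degree $1$ and $w^a$ of degree $2$. It is a $G$-DG space for the coadjoint action and the derivations
$$d_\W t^a=w^a-\tfrac12f^a_{bc}t^bt^c,\qquad d_\W w^a=t^bL_bw^a,\qquad i_bt^a=\delta^a_b,\qquad i_bw^a=0.$$
If $G$ acts on a manifold $P$ from the left, then $\Omega(P)$ is a $G$-DG space, where $g$ acts by $(g^{-1})^*$ and $i_x$ is contraction with the generator of the flow $p\mapsto\exp(-sx)p$. If $M$ is a $G$-DG space, we give the complex $\Omega(P,M)$ of $M$-valued forms the diagonal structure. A principal bundle is regarded as a left $G$-manifold by $g\cdot p=pg^{-1}$.

\begin{lemma}\label{lem:basic}
Let $Q$ be a manifold, and let $G$ act on $G\times Q$ by left translation. For every $G$-DG space $M$, restriction to $\{e\}\times Q$ is an isomorphism of complexes $\Omega(G\times Q,M)_\bas\to\Omega(Q,M)$.
\end{lemma}

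\begin{proof}
Let $\vartheta^a$ be the right invariant coframe on $G$ with $i_b\vartheta^a=\delta^a_b$. Then $\Omega(G\times Q,M)=\Lambda(\vartheta)\otimes C^\infty(G,\Omega(Q,M))$, and the contractions are $i_x\otimes1+1\otimes i_x$, where the second term acts on $M$. The nilpotent operator $\xi=\vartheta^a\otimes i_a$ satisfies
$$(i_x\otimes1+1\otimes i_x)\,e^{-\xi}=e^{-\xi}(i_x\otimes1).$$
So the forms killed by all contractions are the forms $e^{-\xi}u$ with $u\in C^\infty(G,\Omega(Q,M))$. The group preserves this subspace and the degree in $\vartheta$. Hence $e^{-\xi}u$ is invariant if and only if $u$ is, that is, if and only if $u(g)=g\,u(e)$. The restriction of $e^{-\xi}u$ is $u(e)$, and restriction is a chain map.
\end{proof}

\subsection{Currents and singular chains}

For a manifold $P$, let $\C_\bullet(P)$ be the complex of smooth singular chains. Let $\E(P)$ be the complex of compactly supported currents, that is, the strong dual of $\Omega(P)$. Both lie in non-positive degrees. We use three classical facts.
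\begin{enumerate}
\item[(E1)] $\E(P)$ is a complex of LC spaces, and $\Hom(\E(P),M)=\Omega(P,M)$ for every complex $M$ of LC spaces \cite[Chapters 44 and 50]{Tr}.
\item[(E2)] If $G$ acts on $P$, the contragredient action on $\E(P)$ is smooth \cite{Br}. Thus $\E(P)$ is a $G$-DG space, dual to $\Omega(P)$.
\item[(E3)] Integration over $k$-simplices, multiplied by $(-1)^{k(k-1)/2}$, is a natural quasi-isomorphism $\C_\bullet(P)\to\E(P)$ \cite[Chapter IV]{dR}. By Fubini's theorem it takes the Eilenberg-Zilber product to the external product of currents.
\end{enumerate}
Put $\C=\C_\bullet(G)$ and $\E=\E(G)$. Both are DG algebras, the second under convolution, and $\C\to\E$ is a quasi-isomorphism of DG algebras. By (E1) and (E2),
\begin{equation}\label{eq:str}
\Str(\E(P),M)=\Omega(P,M)_\bas.
\end{equation}
Together with Lemma~\ref{lem:basic}, this shows that evaluation at the Dirac current $\delta_e$ is an isomorphism of complexes
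\begin{equation}\label{eq:free}
\Str(\E,M)\cong M.
\end{equation}

\begin{proposition}\label{prop:action}
Every $G$-DG space is a left DG module over $\E$, and hence over $\C$, in such a way that strict maps are linear. A point $g\in G$ acts as $g$, and the action on $\E(P)$ is convolution. The construction commutes with restriction to closed subgroups.
\end{proposition}

\begin{proof}
For $m\in M$ let $\hat m\in\Str(\E,M)$ correspond to $m$ under \eqref{eq:free}, and put $T\cdot m=(-1)^{|T||m|}\hat m(T)$. This is a chain map $\E\otimes M\to M$, and $\delta_g\cdot m=gm$. If $\psi$ is strict, then $\psi\circ\hat m=\widehat{\psi(m)}$, because both maps are strict and agree at $\delta_e$. Thus $\psi$ commutes with the action.

For $m\in\E(P)$, the map $T\mapsto(-1)^{|T||m|}T*m$ is strict, since the action $G\times P\to P$ is equivariant for left translation on the first factor. It therefore equals $\hat m$, and the action on $\E(P)$ is convolution. Associativity for general $M$ now follows from the linearity of the strict map $\hat m\colon\E\to M$. Finally, for a closed subgroup $K$, the composite of $\E(K)\to\E$ with $\hat m$ is strict for $K$ and sends $\delta_e$ to $m$.
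\end{proof}

\subsection{$\infty$-Local systems on $BG$}\label{sec:loc}

The $\infty$-local systems on a connected space are equivalent to the DG modules over the chains on its loop space \cite{Hol}. Since $\Omega BG\simeq G$, we follow \cite{AQ} and take the objects of $\LOC(BG)$ to be the left DG modules over $\C$. The morphisms are the Hochschild complexes
$$\RHom_\C(N,N')=\prod_{n\ge0}\Hom(\C[1]^{\otimes n}\otimes N,N'),$$
composed by the cup product. They contain $\Hom_\C(N,N')$, and $\Ho(\LOC(BG))$ is the derived category of $\C$. The full subcategory $\Loc(BG)$ consists of the modules with finite dimensional total cohomology.

A module is \emph{semi-free} if it has a homogeneous basis, filtered by the natural numbers, such that the differential of each basis element is a $\C$-linear combination of elements of lower filtration. We use the following facts \cite{Ke}. Every module has a semi-free resolution. If $N$ is semi-free, then $\Hom_\C(N,N')\to\RHom_\C(N,N')$ is a quasi-isomorphism, and $-\otimes_\C N$ preserves quasi-isomorphisms. Restriction along a quasi-isomorphism of DG algebras is an equivalence of derived categories.

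Let $P\to X$ be a principal $G$-bundle with classifying map $f$, and let $U\subset X$ be open. The homotopy fibre of $f|_U$ is $P|_U$, so the left adjoint of $(f|_U)^*$ sends the constant local system to the module $\C_\bullet(P|_U)$. By adjunction, the sections of $f^*N$ over $U$ are
\begin{equation}\label{eq:pull}
(f^*N)(U)=\RHom_\C(\C_\bullet(P|_U),N).
\end{equation}
We identify $f^*N$ with this complex of presheaves. Likewise, a flat superconnection on $X$ is identified with its complex of sheaves of forms. This is the sheaf version of the higher Riemann-Hilbert correspondence \cite{BS,CHL}.

\section{The Weil functor of an arbitrary Lie group}

In this section $G$ is any Lie group, and we prove Theorem~A. The point is that extension of scalars from chains to currents provides a left adjoint to the Weil functor.

\subsection{Basic $G$-$L_\infty$ spaces}

For graded smooth representations $V$ and $V'$, put
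$$\IHom^n(V,V')=\prod_{q\ge0}\big(\uS^q\g^*\otimes\Hom^{n-2q}(V,V')\big)^G.$$
We write $\varphi=\sum\varphi_q$ for its elements, and compose them using the product of $\uS\g^*$. A \emph{basic $G$-$L_\infty$ space} is a graded smooth representation $V$ with an element $\beta\in\IHom^1(V,V)$ such that
\begin{equation}\label{eq:mc}
\beta^2=-w^a\otimes L_a.
\end{equation}
These are the objects of $\INFLOC(G)$. The morphisms from $(V,\beta)$ to $(V',\beta')$ are $\IHom(V,V')$, with differential $\partial\varphi=\beta'\varphi-(-1)^{|\varphi|}\varphi\beta$. It squares to zero because $\varphi$ is invariant and the operator $w^aL_a$ vanishes on $\uS\g^*$. The objects of finite total dimension form the full subcategory $\InfLoc(G)$. In the language of \cite{APQ}, $\beta_0$ is the differential of $V$, and $t^a\otimes L_a+\beta-\beta_0$ is the Maurer-Cartan element $\alpha_V$.

The cohomology of $V$ is that of $\beta_0$, and a closed morphism $\varphi$ of degree zero is a \emph{quasi-isomorphism} if $\varphi_0$ is one. Shifts and cones are given by the usual formulas, so both homotopy categories are triangulated. A $G$-DG space becomes a basic $G$-$L_\infty$ space with $\beta=d-w^a\otimes i_a$. In particular, every finite dimensional representation of $\pi_0G$ is an object, with $\beta=0$. Finite dimensional objects have a tensor product, with $\beta\otimes1+1\otimes\beta'$.

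\subsection{The Weil DG functor}

For an object $(V,\beta)$, define
$$(\Wcal V)^n=\prod_{j\ge0}\W^j\g\otimes V^{n-j},\qquad D=d_\W+\alpha,\qquad\alpha=t^a\otimes L_a+\beta.$$
The group acts diagonally, and the contractions act on $\W\g$. A morphism $\varphi$ acts $\W\g$-linearly, giving a strict map $\Wcal\varphi$. Let $p\colon\Wcal V\to V$ be the projection onto $j=0$. This is the completed form of the complex in \cite[\S3.2]{APQ}.

\begin{lemma}\label{lem:W}
$\Wcal V$ is a $G$-DG space, and $[D,\Wcal\varphi]=\Wcal(\partial\varphi)$. The map $p$ is a quasi-isomorphism onto $(V,\beta_0)$, and $p\circ\Wcal\varphi=\varphi_0\circ p$.
\end{lemma}

\begin{proof}
Put $D'=d_\W+t^a\otimes L_a$. The formula for $d_\W t^a$ gives $D'^2=w^a\otimes L_a$. Since $d_\W=t^aL_a$ on $\uS\g^*$, the operator $D'$ commutes, in the graded sense, with $\Wcal\varphi$ for every invariant $\varphi$, and in particular with $\beta$. Hence $D^2=0$ by \eqref{eq:mc}, and $[D,\Wcal\varphi]=\Wcal(\partial\varphi)$. Also $[D,i_x]=L_x\otimes1+1\otimes L_x$.

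Give each $t^a$ and $w^a$ weight one. Then $D$ does not lower the weight, and its part of weight zero is $w^ai_a+\beta_0$. The Koszul differential $w^ai_a$ is exact in each positive weight, so $\ker p$ is acyclic by Lemma~\ref{lem:filt}. The last formula is clear.
\end{proof}

By Proposition~\ref{prop:action} we obtain a DG functor $\Wcal\colon\INFLOC(G)\to\LOC(BG)$. The next lemma is a form of the standard passage between the Weil and Cartan models \cite{GuS}.

\begin{lemma}\label{lem:adj}
Let $M$ be a $G$-DG space. There is a strict quasi-isomorphism $\kappa\colon M\to\Wcal M$ such that, for every object $V$, the map
$$\IHom(M,V)\longrightarrow\Str(M,\Wcal V),\qquad\varphi\longmapsto\Wcal\varphi\circ\kappa,$$
is an isomorphism of complexes.
\end{lemma}

\begin{proof}
Write $\Wcal V=\Lambda\g^*\otimes Y$ with $Y=\prod_q\uS^q\g^*\otimes V$, and let $r\colon\Wcal V\to Y$ set every $t^a$ equal to zero. As a module over the exterior algebra generated by the contractions, $\Lambda\g^*\otimes Y$ is coinduced from $Y$. So each map $M\to Y$ has a unique lift to $\Wcal V$ that commutes with the contractions. By uniqueness, the lift of an equivariant map is equivariant. Thus $\psi\mapsto r\psi$ is a bijection $\Str(M,\Wcal V)\to\IHom(M,V)$.

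We have $rD=w^a\,r\,i_a+\beta r$. Hence, if $\psi$ is strict of degree $n$ and $\varphi=r\psi$,
$$r\big(D\psi-(-1)^n\psi d\big)=\beta\varphi-(-1)^n\varphi\,(d-w^a\otimes i_a)=\partial\varphi.$$
So the bijection is an isomorphism of complexes. Let $\kappa$ correspond to $\id_M$. It is closed and $p\kappa=\id$, so it is a quasi-isomorphism. Finally, $\Wcal\varphi\circ\kappa$ is strict and $r\circ\Wcal\varphi\circ\kappa=\varphi$.
\end{proof}

Let $N$ be a semi-free $\C$-module, and put $FN=\E\otimes_\C N$. As a graded space it is a direct sum of shifts of $\E$, one for each basis element, and we give it the locally convex direct sum topology. On each summand, the differential is that of $\E$ plus finitely many right convolutions, which are continuous and strict. Therefore $FN$ is a $G$-DG space. The natural $\C$-linear map $\eta\colon N\to FN$ is a quasi-isomorphism, by (E3).

\begin{proposition}\label{prop:cof}
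\begin{enumerate}
\item[(i)] For $N$ semi-free and $V$ arbitrary, $\Wcal\colon\IHom(FN,V)\to\RHom_\C(\Wcal FN,\Wcal V)$ is a quasi-isomorphism. In particular, $FN$ is cofibrant.
\item[(ii)] Every object $V$ receives a quasi-isomorphism from some $FN$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a $G$-DG space $M$, composition with $\eta$ is a chain map $\Str(FN,M)\to\Hom_\C(N,M)$. It is bijective, since by \eqref{eq:free} the maps on either side are freely determined by their values on the basis. With Lemma~\ref{lem:adj} we obtain an isomorphism of complexes
\begin{equation}\label{eq:adj}
\IHom(FN,V)\cong\Hom_\C(N,\Wcal V),\qquad\varphi\longmapsto\Wcal\varphi\circ\kappa\circ\eta.
\end{equation}
The right side is quasi-isomorphic to $\RHom_\C(N,\Wcal V)$, and $\kappa\eta\colon N\to\Wcal FN$ is a quasi-isomorphism of $\C$-modules. This proves the first claim of (i). The second follows because $\Wcal V$ is acyclic whenever $V$ is.

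For (ii), choose a semi-free resolution $N\to\Wcal V$. Under \eqref{eq:adj} it corresponds to a closed morphism $\varphi\colon FN\to V$ for which $\Wcal\varphi$ is a quasi-isomorphism. By Lemma~\ref{lem:W}, so is $\varphi_0$.
\end{proof}

\subsection{The Chern-Weil DG functor}

Let $P\to X$ be a principal $G$-bundle with connection $\theta$ and classifying map $f$. The characteristic homomorphism $c_\theta\colon\W\g\to\Omega(P)$ sends $t^a$ to $\theta^a$ and $w^a$ to the curvature. It is a strict map of DG algebras. For $U\subset X$ open, let $\CW_\theta(V)(U)$ be the space of horizontal equivariant $V$-valued forms on $P|_U$, with differential $d+c_\theta(\alpha)$. A morphism $\varphi$ acts by $c_\theta(\varphi)$. These are finite sums, because $c_\theta$ vanishes above the dimension of $P$. For finite dimensional $V$, this is the complex of forms of the flat superconnection on $P\times_GV$ constructed in \cite{APQ}.

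We compare it with $f^*\Wcal V$ through the maps
\begin{equation}\label{eq:zigzag}
\CW_\theta(V)(U)\xleftarrow{\ \mu\ }\Omega(P|_U,\Wcal V)_\bas\xrightarrow{\ I\ }(f^*\Wcal V)(U).
\end{equation}
The first is $\mu(\omega\otimes u\otimes v)=\omega\wedge c_\theta(u)\otimes v$. The second is integration over chains. More precisely, by \eqref{eq:str} and Proposition~\ref{prop:action}, a basic form is a $\C$-linear map $\E(P|_U)\to\Wcal V$, which we restrict to $\C_\bullet(P|_U)$ and regard as an element of \eqref{eq:pull}. Both are chain maps, and both commute with restriction in $U$ and with all morphisms of $\INFLOC(G)$.

\begin{proposition}\label{prop:CW}
If $U$ is an open ball, then $\mu$ and $I$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
Choose a section $\sigma$ over $U$, and put $c=\sigma^*c_\theta$. Pullback by $\sigma$ identifies the middle term of \eqref{eq:zigzag} with $\Omega(U,\Wcal V)$, by Lemma~\ref{lem:basic}. It identifies the left term with $(\Omega(U,V),d+c(\alpha))$.

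For $\mu$ we use Cartan's argument; compare \cite{GuS}. The graded commutative algebra $\Omega(U)\otimes\W\g$ is free over $\Omega(U)$ on the elements $y^a=t^a-c(t^a)$ and $dy^a$. Give them weight one. Since $\Omega(U)$ is bounded, $\Omega(U,\Wcal V)$ is the degreewise product of its parts of fixed weight, and $\mu$ is the projection onto weight zero. The differential does not lower the weight. The complex that it induces in weight $m$ is the tensor product of $(\Omega(U,V),d+c(\alpha))$ with the weight $m$ part of the Koszul complex on $y^a,dy^a$. This is acyclic for $m>0$, so $\ker\mu$ is acyclic by Lemma~\ref{lem:filt}.

For $I$, restrict to the fibre $P_x\cong G$ over a point $x\in U$. On the source this gives the evaluation $\Omega(U,\Wcal V)\to\Wcal V$. It is a quasi-isomorphism, as the homotopy operator of the Poincar\'e lemma makes sense with values in LC spaces. On the target, restriction is a quasi-isomorphism because $\C_\bullet(P_x)\to\C_\bullet(P|_U)$ is one. Over the fibre, $I$ is the quasi-isomorphism $\Wcal V=\Hom_\C(\C,\Wcal V)\to\RHom_\C(\C,\Wcal V)$.
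\end{proof}

We can now finish the proof of the first theorem.

\begin{proof}[Proof of Theorem A]
Let $V$ be cofibrant, and choose a quasi-isomorphism $FN\to V$. Its cone is both cofibrant and acyclic, so the identity of the cone is exact. Thus $V$ is isomorphic to $FN$ in the homotopy category. By Proposition~\ref{prop:cof}(i), the map
\begin{equation}\label{eq:ff}
\Wcal\colon\IHom(V,V')\longrightarrow\RHom_\C(\Wcal V,\Wcal V')
\end{equation}
is then a quasi-isomorphism for all $V'$. Every $\C$-module is quasi-isomorphic to a semi-free one $N$, and hence to $\Wcal FN$. So $\Wcal$ is a quasi-equivalence on cofibrant objects.

Morphisms out of a cofibrant object are unchanged in the Verdier quotient by the acyclic objects. By Proposition~\ref{prop:cof}(ii), every object is isomorphic in that quotient to a cofibrant one. Since $\Wcal$ preserves acyclic objects, it is a localization. The statement on finite dimensional cohomology follows from Lemma~\ref{lem:W}. Finally, balls form a basis of the topology of $X$, so by Proposition~\ref{prop:CW} the maps \eqref{eq:zigzag} are natural quasi-isomorphisms of the associated complexes of sheaves.
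\end{proof}

\section{Finite dimensional basic spaces}\label{sec:4}

In this section we prove Theorems B and C. We first treat the groups whose representations are semisimple. We then reduce the general case to that one, by resolving the trivial object with representative forms on $G/H$.

\subsection{Compact and linearly reductive groups}

\begin{proposition}\label{prop:compact}
If $G$ is compact, then $\Wcal\colon\InfLoc(G)\to\Loc(BG)$ is a quasi-equivalence.
\end{proposition}

\begin{proof}
Let $V$ be finite dimensional and let $Z$ be an acyclic object of $\INFLOC(G)$. Filter $\IHom(V,Z)$ by polynomial degree. The graded pieces $(\uS^q\g^*\otimes V^*\otimes Z)^G$ are direct summands of acyclic complexes, by averaging over $G$. So $V$ is cofibrant by Lemma~\ref{lem:filt}, and $\Wcal$ is quasi fully faithful by \eqref{eq:ff}.

Its essential image is therefore a triangulated subcategory. It contains every finite dimensional representation $E$ of $\pi_0G$, since $\kappa\colon E\to\Wcal E$ is a quasi-isomorphism. The algebra $\C$ lies in non-positive degrees and $\uH^0(\C)=\RR[\pi_0G]$. By truncation, every object of $\Loc(BG)$ is a finite iterated extension of shifts of such representations.
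\end{proof}

Call a Lie group $H$ \emph{linearly reductive} if all its finite dimensional representations are semisimple. Equivalently, taking invariants is exact on them.

\begin{lemma}\label{lem:red}
Let $H$ be linearly reductive. Then the acyclic objects of $\InfLoc(H)$ are zero in the homotopy category, and this category is generated, as a triangulated category, by the finite dimensional representations of $\pi_0H$.
\end{lemma}

\begin{proof}
The filtration of $\IHom(V,V')$ by polynomial degree is finite in each total degree, and its $q$-th graded piece has cohomology $(\uS^q\h^*\otimes\Hom(\uH^\bullet V,\uH^\bullet V'))^H$. Taking $V=V'$ acyclic gives the first claim.

If $V$ is not acyclic, let $E=\uH^mV$ be its top cohomology. The linear part of \eqref{eq:mc} says that each $L_x$ is null-homotopic, so $E$ is a representation of $\pi_0H$. For $V'=E[-m]$, the $q$-th graded piece has cohomology only in degrees $\ge2q$. Therefore $\uH^0\IHom(V,E[-m])=\Hom_H(E,E)$. The identity of $E$ gives a closed morphism $V\to E[-m]$, whose cone has cohomology of smaller total dimension than $V$. We conclude by induction.
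\end{proof}

\subsection{The subgroup $H$ and representative forms}\label{sec:H}

From now on $G$ has finitely many components. A maximal compact subgroup $K$ exists, and $K\to G$ is a homotopy equivalence \cite[Chapter XV]{Hoc}. In particular, $K$ meets every component and $K\cap G_0=K_0$. Let $\rr$ be the radical of $\g$. A compact group of automorphisms preserves some Levi subalgebra \cite{Mo}, so we may fix a $K$-stable one, $\s$. Let $\Sigma$ be the corresponding connected subgroup, and put
$$H=\Sigma K,\qquad\h=\s+\kk,\qquad\n=[\g,\rr].$$
The ideal $\n$ acts nilpotently in every finite dimensional representation of $\g$ \cite[Chapter I, \S5]{Bou}.

The groups $\Sigma\rtimes K$ and $\Sigma\rtimes K_0$ are linearly reductive: invariants are computed in two steps, which are exact by Weyl's theorem and by averaging. Hence $\g$ is a semisimple $\h$-module. It follows that $\h$ is reductive, that its radical $\ttt=\h\cap\rr$ is its centre, and that $\ttt$ acts on $\g$ by semisimple operators \cite[Chapter I, \S6]{Bou}. The elements of $\z=\ttt\cap\n$ act both semisimply and nilpotently, so $\z$ is central in $\g$.

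Choose a subspace $\bb$ with $\n\subset\bb\subset\rr$ such that $\bb/\n$ is a complement to $(\ttt+\n)/\n$ in $\rr/\n$. Then $\bb$ is an ideal, $\bb+\h=\g$ and $\bb\cap\h=\z$. Denote quotients by $\z$ with a prime. We have $\g'=\bb'\rtimes\h'$, so the simply connected group with Lie algebra $\g'$ has the form
$$G'=B\rtimes H'.$$

\begin{lemma}\label{lem:H}
$H$ is a closed, linearly reductive subgroup of $G$ with Lie algebra $\h$, and $\pi_0H=\pi_0G$. There is a diffeomorphism $G/H\cong G'/H'=B$ which is equivariant for the universal cover $\tilde G$ of $G_0$.
\end{lemma}

\begin{proof}
The surjection $\tilde G\to G'$ has connected kernel, as $G'$ is simply connected. So the preimage $\tilde H$ of $H'$ is closed and connected, with Lie algebra $\h$, and $\tilde G/\tilde H=G'/H'$. The preimage of $K_0$ in $\tilde G$ is connected, because $\pi_1K_0\to\pi_1G_0$ is onto. It therefore lies in $\tilde H$, and so $\tilde H$ contains the kernel of $\tilde G\to G_0$. Thus the image $\Sigma K_0$ of $\tilde H$ is closed, and $G_0/\Sigma K_0=\tilde G/\tilde H$.

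Now $H$ meets every component of $G$, and $H\cap G_0=\Sigma K_0$. Hence $H$ is closed, $\pi_0H=\pi_0G$ and $G/H=G_0/\Sigma K_0$. As a quotient of $\Sigma\rtimes K$, it is linearly reductive.
\end{proof}

A form on $G/H$ is \emph{representative} if its translates by $G$ span a finite dimensional space. By Lemma~\ref{lem:H}, this is the same as a form on $B$ whose translates by $G'$ do so. The representative forms make up a DG algebra $A$. It is stable under $G$ and under the contractions, since the generating vector fields of the action span a finite dimensional $G$-stable space.

We need coordinates on $B$. Let $N\subset B$ be the connected subgroup with Lie algebra $\n'$. It is closed, normal, simply connected and nilpotent, and $B/N\cong\RR^k$ for some $k$. Choose $a_1,\dots,a_k\in\bb'$ lifting a basis of $\bb'/\n'$. Every element of $B$ is uniquely of the form
$$b=\exp(\nu)\,e(\tau),\qquad\nu\in\n',\qquad e(\tau)=\exp(\tau_1a_1)\cdots\exp(\tau_ka_k).$$
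Since $[\g',\bb']\subset\n'$, the group $G'$ acts on the coordinates $\tau_j$ by translations. Let $\mathscr X$ be the algebra of real exponential polynomials in one variable, that is, of solutions of homogeneous linear differential equations with constant coefficients. Let $\Pcal=\RR[\nu]\otimes\mathscr X^{\otimes k}\subset C^\infty(B)$.

\begin{proposition}\label{prop:poincare}
$A$ consists of the forms with coefficients in $\Pcal$ in the coordinates $(\nu,\tau)$. The inclusion $\RR\to A$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We first show that $A^0=\Pcal$. A representative function is the restriction to $B$ of a matrix coefficient of a finite dimensional representation $\rho$ of $G'$. The entries of $\rho(\exp\nu)\rho(e(\tau))$ lie in $\Pcal$, because $\n'$ acts nilpotently. So $A^0\subset\Pcal$.

Conversely, the exponential polynomials in $\tau$ are representative. So are the entries of $b\mapsto\rho(b)$, for any $\rho$: an element $b_1h\in B\rtimes H'$ sends $b$ to $b_1hbh^{-1}$, and thus sends $\rho(b)$ to $\rho(b_1h)\rho(b)\rho(h)^{-1}$. Hence the entries of $\rho(\exp\nu)=\rho(b)\rho(e(\tau))^{-1}$ lie in $A^0$. By Ado's theorem we may take $d\rho$ injective. Since $d\rho(\nu)=\log\rho(\exp\nu)$ is a polynomial in the unipotent matrix $\rho(\exp\nu)$, the coordinates of $\nu$ lie in $A^0$.

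The left invariant forms and the left invariant vector fields on $B$ are finite dimensional $G'$-stable spaces. So $A$ consists of the forms with coefficients in $\Pcal$ with respect to a left invariant coframe. Now
$$b^{-1}db=\Ad_{e(\tau)}^{-1}\,\frac{1-e^{-\ad\nu}}{\ad\nu}\,d\nu+e(\tau)^{-1}de(\tau),$$
and the last term is congruent to $\sum_ja_j\,d\tau_j$ modulo $\n'$. The change from this coframe to $(d\nu,d\tau)$ is therefore block triangular, with entries in $\Pcal$, and its diagonal blocks are invertible over $\Pcal$. This proves the first claim.

It follows that $A$ is the tensor product of the polynomial de Rham complex of $\n'$ with $k$ copies of $\mathscr X\to\mathscr X\,d\tau$. The cohomology of each factor is $\RR$ in degree zero.
\end{proof}

By a \emph{finite resolution} we mean a finite dimensional graded subspace $A'\subset A$ which contains the constants, is stable under $G$, $d$ and the contractions, and has no cohomology in positive degrees. It is an object of $\InfLoc(G)$, and $\RR\to A'$ is a quasi-isomorphism.

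\begin{lemma}\label{lem:finite}
Every finite dimensional subspace $E\subset A$ lies in a finite resolution.
\end{lemma}

\begin{proof}
We may assume that $E$ is graded, contains the constants, and is stable under $G$ and $d$. Define $A'^j$ for $j\ge0$ by descending induction, starting from $A'^j=0$ for $j>\dim G/H$. Let $A'^j$ be the span of the $G$-translates of $E^j$, of the spaces $i_xA'^{j+1}$, and of primitives in $A^j$ for a basis of the closed forms in $A'^{j+1}$. These primitives exist by Proposition~\ref{prop:poincare}, and $A'^j$ is finite dimensional. It remains to check that $dA'^j\subset A'^{j+1}$. The only generators for which this is not immediate are the $i_x\omega$ with $\omega\in A'^{j+1}$. For these, $d\,i_x\omega=L_x\omega-i_x\,d\omega$, and $d\omega\in A'^{j+2}$ by induction.
\end{proof}

\subsection{The localized category}

Restricting the action and the polynomials defines a DG functor $\res\colon\InfLoc(G)\to\InfLoc(H)$. For a finite resolution $A'$, evaluation of functions at the base point of $G/H$ is a closed morphism $\ev\colon\res A'\to\RR$, because the generating vector fields of $\h$ vanish there. It is left inverse to the inclusion of the constants. By Lemma~\ref{lem:finite}, the finite resolutions form a directed set with union $A$.

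\begin{lemma}\label{lem:ind}
For objects $V$ and $V'$ of $\InfLoc(G)$, the map
$$\varinjlim_{A'}\IHom(V,A'\otimes V')\longrightarrow\IHom(\res V,\res V'),\qquad\varphi\longmapsto(\ev\otimes\id)\circ\res\varphi,$$
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $E=\Hom(V,V')$. The source is $(\uS\g^*\otimes A\otimes E)^G$, with differential $d-w^a\otimes i_a+\partial$. An invariant form on $G/H$ with values in a finite dimensional representation has representative components, and is freely determined by its $H$-invariant value at the base point. So the source is
$$\bigoplus_{q,j}\big(\uS^q\g^*\otimes\Lambda^j(\g/\h)^*\otimes E\big)^H.$$
Filter it by $q+j$, and filter the target $(\uS\h^*\otimes E)^H$ by polynomial degree. Both filtrations are finite in each total degree. The de Rham differential and the $\beta_q$ with $q>0$ raise the filtration. What remains is the differential of $E$ plus, up to sign, the Koszul differential of $\uS\g^*\otimes\Lambda(\g/\h)^*$. This Koszul complex resolves $\uS\h^*$, and taking $H$-invariants is exact. The map is therefore a quasi-isomorphism on graded pieces.
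\end{proof}

\begin{proof}[Proof of Theorem C]
The subgroup $H$ is closed by Lemma~\ref{lem:H}. By Lemma~\ref{lem:red}, restriction induces an exact functor from the Verdier quotient $\mathscr Q$ of $\Ho(\InfLoc(G))$ to $\Ho(\InfLoc(H))$. For a finite resolution $A'$, the map $\iota\colon V'\to A'\otimes V'$ is invertible in $\mathscr Q$, and $\ev\otimes\id$ is inverse to $\res\iota$ in $\Ho(\InfLoc(H))$.

By Lemma~\ref{lem:ind}, every morphism $\res V\to\res V'$ in the homotopy category is of the form $(\ev\otimes\id)\circ\res\varphi$, with $\varphi\colon V\to A'\otimes V'$ closed. It is the image of $\iota^{-1}\varphi$, so the functor is full.

Every morphism of $\mathscr Q$ is, up to composition with an isomorphism, represented by a closed morphism $\varphi\colon V\to V'$. Suppose that $\res\varphi$ is exact. By Lemma~\ref{lem:ind}, $\iota\varphi$ is exact for some $A'$, and so $\varphi$ vanishes in $\mathscr Q$. Thus the functor is faithful.

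Its essential image is then a triangulated subcategory, which contains the finite dimensional representations of $\pi_0H=\pi_0G$. By Lemma~\ref{lem:red}, it is the whole category.
\end{proof}

The passage to the quotient cannot be avoided unless $G=H$.

\begin{proposition}\label{prop:ghost}
If $G\ne H$, then $\InfLoc(G)$ contains an acyclic object which is not zero in the homotopy category.
\end{proposition}

\begin{proof}
In this case $B$ is not trivial. There is a finite dimensional $G'$-stable space $E\subset A^0$ which contains the constants properly and on which $\bb'$ acts nilpotently. Indeed, if $k>0$ take the span of $1$ and $\tau_1$. If $k=0$ then $\bb'=\n'$, and we may take the span of the translates of $1$ and of a coordinate of $\nu$.

Choose a finite resolution $A'\supset E$, and suppose that the acyclic cone of $\RR\to A'$ is zero in the homotopy category. Then there is a closed morphism $\psi\colon A'\to\RR$ with $\psi_0(1)=1$. The kernel of $\psi_0$ on $E$ is non-zero and $B$-stable, so by Engel's theorem it contains a non-zero function fixed by $B$. That function is constant, which contradicts $\psi_0(1)=1$.
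\end{proof}

\subsection{The range of the finite dimensional theory}

\begin{proof}[Proof of Theorem B]
Let $\res_K$ denote restriction from $G$ to $K$. The surjection $\W\g\to\W\kk$ induces a natural map $\Wcal V\to\Wcal(\res_KV)$ of $K$-DG spaces. It is a quasi-isomorphism by Lemma~\ref{lem:W}, and it is $\C_\bullet(K)$-linear by Proposition~\ref{prop:action}. Restriction along $\C_\bullet(K)\to\C_\bullet(G)$ is an equivalence of derived categories. By Proposition~\ref{prop:compact} for $K$, the functor $\Wcal$ is thus identified, on homotopy categories, with $\res_K$. By Theorem~C, it is a localization if and only if
\begin{equation}\label{eq:HK}
\Ho(\InfLoc(H))\longrightarrow\Ho(\InfLoc(K))
\end{equation}
is an equivalence.

If $G$ is amenable, then $\s$ is of compact type, and $\Sigma$ is compact by Weyl's theorem. So $H$ is compact, and $H=K$ by maximality.

Conversely, suppose that \eqref{eq:HK} is an equivalence. Let $\pi=\pi_0H=\pi_0K$. In $\InfLoc(H)$ we have
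$$\IHom(\RR,\RR[\pi])=(\uS\h^*\otimes\RR[\pi])^H\cong(\uS\h^*)^{\h},$$
with zero differential, and similarly for $K$. Therefore $(\uS\h^*)^\h$ and $(\uS\kk^*)^\kk$ have the same Hilbert series. By Chevalley's theorem, the invariant polynomials of a reductive Lie algebra $\mathfrak l$ form a polynomial algebra on generators whose degrees $m_j$ satisfy $\sum_j(2m_j-1)=\dim\mathfrak l$ \cite[Chapter VIII, \S8]{Bou}. The Hilbert series determines the $m_j$, so $\dim\h=\dim\kk$. Hence $\s\subset\kk$ is of compact type, and $G$ is amenable. This proves (b).

One direction of (a) is Proposition~\ref{prop:compact}. For the other, suppose that $\Wcal$ is a quasi-equivalence. Then all acyclic objects are zero in the homotopy category, so $G=H$ by Proposition~\ref{prop:ghost}. For the same reason $\Wcal$ is a localization, so $H=K$ by the proof of (b). Thus $G$ is compact.
\end{proof}

\begin{remark}
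Let $G$ be connected, and let $G_c$ be a compact connected group whose Lie algebra has the same complexification as $\h$. By Lemma~\ref{lem:red}, both $\InfLoc(H)$ and $\InfLoc(G_c)$ are generated by the object $\RR$. Its endomorphisms form, in both cases, a polynomial algebra with the same degrees and zero differential. So the two categories are quasi-equivalent, and the localization of $\InfLoc(G)$ is $\Loc(BG_c)$. For $G=\mathrm{SL}_n(\RR)$ we have $H=G$, and we may take $G_c=\mathrm{SU}(n)$.
\end{remark}

\begin{remark}\label{rem:g}
In \cite{APQ} an object carries only an action of $\g$, so the finite dimensional objects there form the category $\InfLoc(\tilde G)$. The final part of the argument in that paper is written for simply connected groups, where this makes no difference. For a compact group with a centre of positive dimension, the action of $G$ has to be part of the data. Otherwise $P\times_GV$ is not defined, and by Proposition~\ref{prop:ghost} for $\tilde G$ there are acyclic objects which are not zero. For $\g=\RR$, an example is the cone of the inclusion of $\RR$ in the complex $(\RR\oplus\RR\tau)\to\RR\,d\tau$.
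\end{remark}

\begin{remark}\label{rem:higman}
Let $G$ be Higman's four-generator group, with the discrete topology. It is infinite, non-amenable and acyclic \cite{DV}. It has no non-trivial finite quotients, and hence, by Malcev's theorem, no non-trivial finite dimensional representations. Both $\InfLoc(G)$ and $\Loc(BG)$ are then generated by $\RR$, whose endomorphisms have cohomology $\RR$, so $\Wcal$ is a quasi-equivalence between them. Thus both parts of Theorem~B need the hypothesis on components, whereas Theorem~A does not.
\end{remark}

\end{document}
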